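\documentclass[a4paper,fleqn,10pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{result}{Result}

\begin{document}

\title{\bf An exact criterion for the shift of the innermost stable circular orbit in modified Hayward black hole space-time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hu, Shi, Zhang and Duan conjectured from a numerical example that the modified Hayward black hole has an innermost stable circular orbit (ISCO) of larger radius and larger angular momentum than the regular Hayward black hole. We decide this conjecture analytically for every core length $\ell$ that admits a horizon. The angular momentum is always larger. The radius is larger if and only if $\alpha>\beta/(\beta+\kappa M^2)$, where $\alpha$ is the time delay, $\beta$ is the 1-loop parameter, and $\kappa(\ell)\in(92,108]$ is explicit. Thus the conjecture fails for small time delay. The criterion holds for $\beta<\beta_*M^2$, where $\beta_*(\ell)\in(42,59)$ is explicit and cannot be increased. For $\beta\le7M^2$, which contains the physical range, we prove that there is exactly one marginally stable orbit, find how it depends on $\alpha$ and $\ell$, and classify all exterior time-like orbits. In this range every bound orbit precesses forward, so the reported reversal of the precession does not occur.
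\end{abstract}

\section{Introduction}

Regular black holes are models in which the central singularity of general relativity is replaced by a core of finite curvature. The first example is due to Bardeen \cite{Bardeen}, and a widely used one is due to Hayward \cite{Hayward}. De Lorenzo et al.\ \cite{DeLorenzo} pointed out that the Hayward metric has neither a time delay between the center and infinity nor the 1-loop correction to the Newtonian potential. They proposed the metric
\begin{gather}
ds^2=-fB\,dt^2+\frac{dr^2}{B}+r^2(d\theta^2+\sin^2\theta\,d\phi^2),\nonumber\\
B=1-\frac{2Mr^2}{r^3+2M\ell^2},\qquad f=1-\frac{\alpha\beta M}{\alpha r^3+\beta M}.
\label{metric}
\end{gather}
Here $\alpha\in[0,1)$ measures the time delay, and $f=1$ gives the regular Hayward metric. The 1-loop parameter $\beta$ is a squared length. Its suggested value is $41/(10\pi)$ in Planck units, so $\beta<1.31M^2$ for any mass above the Planck mass. Debnath \cite{Debnath} studied accretion onto this black hole, and Pourhassan et al.\ \cite{Pourhassan} its thermal fluctuations. Zhao and Xie \cite{Zhao} computed its strong lensing, and Perez-Roman and Bret\'on \cite{Perez} examined its interior.

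The orbits of massive particles probe the geometry outside the horizon. For the regular Hayward metric, Chiba and Kimura \cite{Chiba} gave the equation of the ISCO and counted its solutions, and Agrawal et al.\ \cite{Agrawal} recently studied periodic orbits. For general static spherical metrics, Ono et al.\ \cite{Ono} counted marginally stable orbits with Sturm's theorem, and Harada et al.\ \cite{Harada} obtained the precession of nearly circular orbits. Cen and Song \cite{Cen} derived the bound $r_{\rm ISCO}\le6M$ under energy and pressure conditions, but such a bound does not compare two given metrics.

The closest work is that of Hu et al.\ \cite{Hu}, who solved the time-like geodesic equation of the metric (\ref{metric}) numerically at $\ell=0.6M$, $\alpha=0.5$, $\beta=M^2$. They found that stable orbits begin at angular momentum $b=3.493M$ and escape orbits at $b=4.016M$. Their ISCO radius was $5.997M$, against $5.762M$ for the regular Hayward metric. From this they conjectured that the factor $f$ enlarges both the radius and the angular momentum of the ISCO. They also reported that the direction of precession changes between $b=3.8M$ and $b=5M$. To our knowledge the conjecture has remained undecided.

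In this paper we prove the conjecture for the angular momentum. For the radius we show that it is false in general and find exactly when it holds (Result 1). We also extend the orbit classification of Ref.\ \cite{Hu} from one parameter point to the whole physical range, and we determine the sign of the precession at every eccentricity. In Sect.\ 2 we derive the equation of motion and the properties of the effective potential that we need. In Sect.\ 3 we treat the stability of circular orbits and then the trajectories. Sect.\ 4 is a short conclusion.

\section{Equation of motion and effective potential}

We set $M=1$ and assume $0<\alpha<1$, $\beta>0$ and $0\le\ell^2\le16/27$. The last condition says that a horizon exists. Only the region $r>r_+$ outside the outer horizon is considered. An equatorial time-like geodesic has the constants of motion $E=fB\dot t>0$ and $b=r^2\dot\phi\ge0$, and obeys
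\begin{equation}
\dot r^2=\frac{E^2-V^2}{f},\qquad V^2=fB\Big(1+\frac{b^2}{r^2}\Big).
\end{equation}
We introduce
\begin{gather}
u=\frac1r,\qquad g=2\ell^2\le\frac{32}{27},\qquad p=\frac{\beta(1-\alpha)}{\alpha},\nonumber\\
q=gu^3,\qquad z=pu^3,\qquad y=\frac1{1+z},\qquad h=u^3y=\frac1{r^3+p},\qquad D=1-2u+q .
\end{gather}
At fixed $\beta$, the parameter $p$ falls from $\infty$ to $0$ as $\alpha$ goes from $0$ to $1$. In these variables
\begin{gather}
W\equiv\frac1{fB}=W_0(1+\beta h),\qquad W_0\equiv\frac1B=1+\frac{2u}{D},\nonumber\\
\dot r^2=BP,\qquad P=E^2W-1-b^2u^2 .
\label{P}
\end{gather}
A prime denotes $d/du$, and $\Theta=u\,d/du$. The subscript $0$ on a function refers to the regular Hayward metric.

Since $4/3\le r_+\le2$, the exterior is $0<u<u_+=1/r_+\le3/4$, and $q<1/2$ there. We can factor $D=(1-r_+u)(1-r_-u)(1+r_cu)$, where $r_-$ is the inner horizon and $r_c=r_++r_--2\in[0,r_+]$.

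\paragraph{Circular orbits.}
Put $w=uW'/(2W)$. Then $w=w_0+w_1$, where
\begin{equation}
w_0=\frac{u(1-2q)}{(1+q)D}>0,\qquad
w_1=\frac32\,\frac{\beta hy}{1+\beta h}=\frac{3\beta}{2(1+z)\,[r^3(1+z)+\beta]}>0 .
\label{w}
\end{equation}
The factorization of $D$ gives
\begin{equation}
2w_0=\frac{3q}{1+q}+\frac{r_+u}{1-r_+u}+\frac{r_-u}{1-r_-u}-\frac{r_cu}{1+r_cu}.
\end{equation}
Each of the four terms is convex in $u$, the first because $q<1/2$. Hence $w_0$ is convex, and $w_0\to\infty$ at the horizon.

The conditions $P=P'=0$ give
\begin{equation}
E^{-2}=J\equiv W(1-w),\qquad b^{-2}=N\equiv u^2\Big(\frac1w-1\Big).
\label{circ}
\end{equation}
So a time-like circular orbit exists exactly where $w<1$. Define $T[\psi]=u\psi''-\psi'$, $T=T[W]$ and $T_0=T[W_0]$. On a circular orbit $P''=E^2T/u$. The orbit is therefore stable if $T<0$, marginally stable if $T=0$, and unstable if $T>0$. Direct differentiation gives
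\begin{equation}
T'=uW''',\quad J'=-\frac T2,\quad N'=-\frac{2WT}{W'^2},\quad
(V^2)'=\frac{W'}{W^2}\,(b^2N-1).
\label{der}
\end{equation}

The ISCO radius $r_I$ is the infimum of the radii of stable circular orbits. These radii form finitely many intervals, and they include all large radii because $T(0)=-2$. On each interval $N$ increases with $u$, so it is still positive at the inner end. Thus there is a circular orbit at $r_I$, and we call its angular momentum $b_I$. For the regular Hayward metric we write $r_H=1/u_H$ and $b_H$.

We have $uT[\psi]=\Theta(\Theta-2)\psi$, $\Theta h=3yh$ and $\Theta y=-3y(1-y)$. It follows that
\begin{equation}
uT[\psi h^j]=h^j\big\{uT[\psi]+6jy\,\Theta\psi+3jy\,[3(j+1)y-5]\,\psi\big\}.
\label{gen}
\end{equation}
Define
\begin{equation}
X=\frac{uT_0}{W_0}=2\Theta w_0-4w_0(1-w_0),\qquad k=5-4w_0 .
\label{X}
\end{equation}
For $\psi=W_0$, Eq.\ (\ref{gen}) becomes
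\begin{equation}
uT[W_0h^j]=W_0h^j\big\{X+3jy\,[3(j+1)y-k]\big\}.
\label{j}
\end{equation}
The case $j=1$ separates the effect of $f$ on stability from that of $B$:
\begin{equation}
\frac{uT}{W}=X-2w_1(k-6y).
\label{key}
\end{equation}

\paragraph{Signs of $W''$ and $W'''$.}
The series $W_0=\sum a_nu^n$ converges throughout the exterior. Its coefficients are $a_0=1$, $a_1=2$, $a_2=4$, $a_3=8$, and $a_n=2a_{n-1}-ga_{n-3}$ for $n\ge4$. They satisfy
\begin{equation}
a_n\ge\tfrac43a_{n-1}>0\quad(n\ge1),\qquad a_4=16-2g>13 .
\label{an}
\end{equation}
Indeed, by induction $a_{n-3}\le\frac9{16}a_{n-1}$, so $a_n\ge(2-\frac{32}{27}\cdot\frac9{16})a_{n-1}=\frac43a_{n-1}$. In particular all derivatives of $W_0$ are positive. Next, $h'>0$ and
\begin{equation}
h''=\frac{6u(1-2z)}{(1+z)^3}\ge-\frac{64}{81}u,\qquad
h'''=\frac{6(1-16z+10z^2)}{(1+z)^4}>-\frac{48}{7}.
\end{equation}
The first bound is the value at the minimum $z=5/4$. The second follows from $(1+z)^4\ge1+4z+6z^2$ and $15-80z+118z^2>0$.

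For $\beta\le60$ the Leibniz rule now gives $W''\ge W_0''-\frac{1280}{27}uW_0$. The right side has constant term $8$. For $n\ge1$ its coefficient of $u^n$ is $(n+1)(n+2)a_{n+2}-\frac{1280}{27}a_{n-1}$. This is positive for $n=1,2$ by inspection, and non-negative for $n\ge3$ because $a_{n+2}\ge\frac{64}{27}a_{n-1}$.

For $\beta\le7$ we find in the same way that $W'''>W_0'''-\frac{448}{27}uW_0'-48W_0$. The coefficient of $u^n$ on the right is
\[
(n+1)(n+2)(n+3)a_{n+3}-\Big(48+\frac{448}{27}n\Big)a_n .
\]
It is zero for $n=0$ and positive for $n=1$. For $n\ge2$ it exceeds $[47(n+1)-48-17n]a_n>0$. We have shown that, in the whole exterior,
\begin{equation}
W''>0\ \text{ if }\beta\le60,\qquad W'''>0\ \text{ if }\beta\le7 .
\label{signs}
\end{equation}

\section{Time-like geodesic structure}

\subsection{Effect of the time delay on the stability of circular orbits}

\paragraph{The regular Hayward ISCO.}
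From Eq.\ (\ref{P}),
\begin{equation}
T_0=\frac{2(6u-1-11q+8q^2)}{D^3}.
\end{equation}
The equation $T_0=0$ is the ISCO equation of Ref.\ \cite{Chiba}. The function $T_0$ is increasing, with $T_0(0)=-2$. At $u=0.18$ we have $q<0.007$ and hence $T_0>0$. So $T_0$ has one zero $u_H$, and $1/6\le u_H<0.18$.

Let $x\in[0,0.007)$ be the value of $q$ at $u_H$. Then $\ell^2=xr_H^3/2$ and $D(u_H)=\frac23(1-2x)^2$. With $w_H=w_0(u_H)$ and $\sigma=\Theta X(u_H)$, substitution gives
\begin{equation}
r_H=\frac{6}{1+11x-8x^2},\quad
w_H=\frac{1+11x-8x^2}{4(1-2x)(1+x)},\quad
\sigma=\frac{3w_H(1-20x)}{(1-2x)^2}.
\label{H}
\end{equation}
We define
\begin{gather}
y_H=\frac{5-4w_H}{6},\qquad z_H=\frac1{y_H}-1,\nonumber\\
\kappa=z_Hr_H^3=\frac{216\,(1+5x-5x^2)}{(2-8x-x^2)(1+11x-8x^2)^3},\qquad
\beta_*=\frac{2\sigma(r_H^3+\kappa)}{15y_H-2\sigma}.
\label{kappa}
\end{gather}
These constants depend on $\ell$ only. For $\ell=0$ they are $\kappa=108$ and $\beta_*=972/17$.

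For $0\le x<0.007$, Eq.\ (\ref{H}) gives $1/4\le w_H<0.275$, so $0.65<y_H\le2/3$ and $z_H\ge1/2$. It also gives $(1+10x)(1-20x)\le\frac43\sigma\le(1-9x)/(1-6x)$. Moreover $d\ln\kappa/dx<5+5-30<0$, and the formula for $\kappa$ exceeds $92$ at $x=0.007$. Together with $171<r_H^3\le216$, these facts yield
\begin{equation}
0.69<\sigma\le\tfrac34,\qquad 92<\kappa\le108,\qquad 42<\beta_*<59 .
\end{equation}
Finally, let $w_*$ be the value of $w_1$ at $u=u_H$, $p=\kappa$. Then
\begin{equation}
w_*=\frac{3\beta y_H}{2(r_H^3+\kappa+\beta)},\qquad \operatorname{sign}(\sigma-5w_*)=\operatorname{sign}(\beta_*-\beta).
\label{wstar}
\end{equation}

\paragraph{The angular momentum.}
Since $w>w_0$, Eq.\ (\ref{circ}) gives $N<N_0$. By Eq.\ (\ref{der}), $N_0$ takes its maximum $b_H^{-2}$ at $u_H$. Hence every circular orbit of the modified metric has $b>b_H$.

\paragraph{The radius.}
At $u_H$ we have $X=0$ and $k=6y_H$. Eq.\ (\ref{key}) then shows that
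\begin{equation}
\operatorname{sign}T(u_H)=\operatorname{sign}(y-y_H)=\operatorname{sign}(\kappa-p).
\label{local}
\end{equation}
Put $m=16w_H(1-w_H)\ge3$. By Eq.\ (\ref{X}) and the definition of $y_H$,
\begin{equation}
4\Theta w_0(u_H)=\frac m2,\qquad 18y_H(1-y_H)=\frac{5+m}{2}.
\label{m}
\end{equation}
Differentiating Eq.\ (\ref{key}) therefore gives
\begin{equation}
\Theta\Big(\frac{uT}{W}\Big)=\sigma-5w_*\qquad\text{at }u=u_H,\ p=\kappa .
\label{slope}
\end{equation}

Eq.\ (\ref{local}) alone does not locate the ISCO, because a separate band of stable orbits could lie further in. To exclude this we estimate both terms of Eq.\ (\ref{key}) on the whole interval $u_H<u<u_+$. Write $\xi=u/u_H$, so that $1<\xi<9/2$.

For the first term, let $\lambda=\sigma r_H^2\le27$ and $\Psi=T_0-\lambda(u-u_H)W_0$. By the definition of $\sigma$, we have $\Psi(u_H)=\Psi'(u_H)=0$. For $n\ge1$ the coefficient of $u^n$ in $\Psi$ is
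\[
(n^2-1)a_{n+1}-\lambda(a_{n-1}-u_Ha_n).
\]
It is negative for $n=1$. By Eq.\ (\ref{an}) and $u_H\ge1/6$, it exceeds $104-72$ for $n=3$, and it is at least $(15\cdot\frac{16}9-27\cdot\frac79)a_{n-1}>0$ for $n\ge4$. So $\Psi'$ is convex, negative at $0$ and zero at $u_H$. It is therefore positive beyond $u_H$, and so is $\Psi$. This means that
\begin{equation}
X>\sigma\,\xi(\xi-1).
\label{est1}
\end{equation}

For the second term, assume $p\le\kappa$ and put $\zeta=(z/z_H)^{1/3}$. Then $\zeta\le\xi$. The convexity of $w_0$ and Eq.\ (\ref{m}) give
\[
k\le6y_H-\frac m2(\xi-1).
\]
If $\zeta\le1$, then $y\ge y_H$ and $k-6y<0$. Suppose that $\zeta>1$. The function $y=1/(1+z_H\zeta^3)$ is convex in $\zeta$ wherever $z\ge1/2$, which includes all $\zeta\ge1$. Hence $6y\ge6y_H-\frac{5+m}2(\zeta-1)$, and
\begin{align}
k-6y&\le\frac52(\xi-1)-\frac{5+m}{2}(\xi-\zeta)\nonumber\\
&\le\frac52(\xi-1)\Big[1-\frac{2(\xi-\zeta)}{\xi}\Big]
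\le\frac52(\xi-1)\frac{\zeta^2}{\xi^2}.
\end{align}
The middle step uses $\frac{5+m}2\ge4>5(\xi-1)/\xi$. Since $z_H\ge1/2$, we also have
\[
1+z\ge1+z_H+3z_H(\zeta-1)\ge(1+z_H)\zeta .
\]
Together with $\zeta\le\xi^3$, this gives $r^3(1+z)+\beta\ge\zeta\xi^{-3}(r_H^3+\kappa+\beta)$. Eq.\ (\ref{w}) then shows that $w_1\le w_*\xi^3/\zeta^2$. In both cases, therefore,
\begin{equation}
2w_1(k-6y)\le5w_*\,\xi(\xi-1).
\label{est2}
\end{equation}
Eqs.\ (\ref{key}), (\ref{est1}) and (\ref{est2}) combine to give
\begin{equation}
\frac{uT}{W}>(\sigma-5w_*)\,\xi(\xi-1)\qquad(p\le\kappa,\ \ u_H<u<u_+).
\label{global}
\end{equation}

Let $\beta<\beta_*$, so that $w_*<\sigma/5\le0.15$. For $p\ge\kappa$ we have $w(u_H)\le w_H+w_*<1$, so a circular orbit exists at $r_H$. There are three cases.
\begin{itemize}
\item If $p<\kappa$, then $T>0$ on $[u_H,u_+)$ by Eqs.\ (\ref{local}) and (\ref{global}). Hence $r_I>r_H$.
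\item If $p=\kappa$, then $T>0$ on $(u_H,u_+)$, and $T<0$ just below $u_H$ by Eq.\ (\ref{slope}). Hence $r_I=r_H$.
\item If $p>\kappa$, then $T(u_H)<0$, so the orbits near $r_H$ are stable. Hence $r_I<r_H$.
\end{itemize}
The last argument works for every $\beta$ when $p\ge234$. In that case $y\le0.48$ at $u_H$, so $w(u_H)<w_H+\frac32y<1$.

Now let $\beta$ be slightly larger than $\beta_*$, so that $w_H+w_*<1$ still holds, and take $p=\kappa$. By Eq.\ (\ref{slope}), $T$ changes from positive to negative at $u_H$. There is then a band of stable orbits just inside $r_H$, separated from the distant stable orbits. By continuity, stable orbits inside $r_H$ persist for $p$ slightly below $\kappa$.

Restoring $M$, we arrive at our main result.

\begin{result}
Let $0\le\ell^2\le\frac{16}{27}M^2$, $0<\alpha<1$ and $\beta>0$. Let $\kappa$ and $\beta_*$ be given by Eq.\ (\ref{kappa}), and put
\[
\alpha_*=\frac{\beta}{\beta+\kappa M^2}.
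\]
(a) The inequality $b_I>b_H$ always holds.\\
(b) If $\beta<\beta_*M^2$, then $r_I>r_H$ for $\alpha>\alpha_*$, $r_I=r_H$ for $\alpha=\alpha_*$, and $r_I<r_H$ for $\alpha<\alpha_*$.\\
(c) For no $\ell$ can $\beta_*$ in (b) be replaced by a larger number.\\
(d) For every $\beta$, $r_I<r_H$ if $\alpha\le\beta/(\beta+234M^2)$.
\end{result}

For $\ell=0.6M$ and $\beta=M^2$, Eq.\ (\ref{kappa}) gives $\kappa\approx99$ and $\alpha_*\approx0.01$. The value $\alpha=0.5$ used in Ref.\ \cite{Hu} lies above the threshold, in agreement with the enlargement found there. The value $\alpha=0.005$ is a counterexample to the conjecture for the same $\ell$ and $\beta$.

\paragraph{Uniqueness and dependence on the parameters.}
Let $\beta\le7$. By Eqs.\ (\ref{der}) and (\ref{signs}), $T'>0$. Since $J\to-\infty$ at the horizon, $T$ takes positive values. So $T$ has exactly one zero $u_I$, which is simple and depends smoothly on the parameters. The function $J$ rises from $1$ on $(0,u_I)$ and then falls to $-\infty$. Hence $w<1$ exactly on an interval $(0,u_{ph})$ with $u_{ph}>u_I$, and $u_{ph}$ is the only photon sphere.

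By Eq.\ (\ref{der}), $b_I^{-2}=\max N$. Eq.\ (\ref{w}) shows that $w_1$ increases with $\alpha$ and that $w_0$ decreases with $\ell$. So $b_I$ increases with $\alpha$ and decreases with $\ell$.

Next, $\partial_gW=-2u^4D^{-2}(1+\beta h)$. By Eq.\ (\ref{an}), $u^4D^{-2}$ is a series in $u^n$, $n\ge4$, with positive coefficients. For such $n$, Eq.\ (\ref{gen}) gives
\[
uT[u^n(1+\beta h)]=u^n\big\{n(n-2)(1+\beta h)+\beta hy\,(6n-15+18y)\big\}>0 .
\]
Thus $\partial_gT<0$, and $r_I$ decreases with $\ell$.

To vary $\alpha$ at fixed $\beta$, we use $\partial_ph=-h^2$. This gives $\partial_pT=-\beta T[W_0h^2]$ and $\partial_p^2T=2\beta T[W_0h^3]$. At a critical point of $u_I(p)$ we have $\partial_pT=T=0$. By Eq.\ (\ref{j}) these conditions read
\[
X=6y(k-9y),\qquad(1+\beta h)X=3\beta hy(k-6y).
\]
They imply $k=y(18+12\beta h)/(2+\beta h)<12y$. For $j=3$ the braces in Eq.\ (\ref{j}) then equal $3y(18y-k)>0$. Hence $d^2u_I/dp^2=-\partial_p^2T/T'<0$. Every critical point of $u_I(p)$ is thus a strict maximum, so there is at most one. One exists in $p>\kappa$, because $u_I>u_H$ there, with $u_I=u_H$ at $p=\kappa$ and $u_I\to u_H$ as $p\to\infty$.

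It follows that the supremum of $r_I$ is approached at $\ell=0$, $\alpha\to1$. In that limit $W=(1+\beta u^3)/(1-2u)$ and $(1-2u)^3T=12u-2+\beta(3u^2-2u^3)$.

\begin{result}
Let $\beta\le7M^2$. There is exactly one marginally stable circular orbit. Its radius and angular momentum decrease strictly with $\ell$, and its angular momentum increases strictly with $\alpha$. As $\alpha$ goes from $0$ to $1$, the radius $r_I$ decreases from $r_H$ to a single minimum at some $\alpha<\alpha_*$, and then increases. The least upper bound of $r_I$ over $\alpha$ and $\ell$ is the largest root of
\[
2r^3-12Mr^2-3\beta r+2\beta M=0 .
\]
\end{result}

\subsection{Trajectories of a massive particle}

\paragraph{Escape orbits.}
An escape orbit comes from infinity, turns, and returns to infinity. One exists for a given $b$ exactly when $V>1$ somewhere. Indeed, if $V\le1$, a particle with $E\ge1$ meets no simple turning point. Otherwise, any $E\in(1,\max V)$ that is not a critical value of $V$ gives such an orbit. The condition is therefore $b>b_e$, where
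\begin{equation}
b_e^2=\min_{0<u<u_+}\frac{W-1}{u^2}.
\label{be}
\end{equation}
At fixed $u$, $W$ increases with $\alpha$ and $\beta$ and decreases with $\ell$. The same is then true of $b_e$, with no restriction on $\beta$. At $\ell=0$, $\alpha\to1$, the minimum in Eq.\ (\ref{be}) is the positive value of $c$ for which $(\beta+2c)u^2-cu+2$ has a double root. This gives the sharp bound
\begin{equation}
b_e^2<8M^2+\sqrt{64M^4+8\beta M^2}.
\end{equation}

\paragraph{Types of orbits.}
Let $\beta\le7$. The function $N$ rises from $0$ to $b_I^{-2}$ on $(0,u_I)$, and then decreases, passing through $0$ at $u_{ph}$. The last formula of Eq.\ (\ref{der}) now fixes the shape of $V$.

For $b\le b_I$, $V$ decreases strictly from $1$ at infinity to $0$ at the horizon. For $b>b_I$, the equation $N=b^{-2}$ has exactly two solutions $u_s<u_I<u_c$. The potential has a minimum $E_s<1$ at $u_s$, a maximum $E_c$ at $u_c$, and no other critical point. As $b$ grows, $u_s$ decreases and $u_c$ increases, and both energies increase because $J'=-T/2$. By Eq.\ (\ref{be}), $E_c>1$ exactly when $b>b_e$. Since $E_c\to J(u_I)^{-1/2}<1$ as $b\to b_I$, we have $b_e>b_I$.

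We call an orbit bound if it oscillates between two distinct turning points outside the horizon.

\begin{result}
Let $\beta\le7M^2$.\\
(a) For $b\le b_I$ there are no bound or escape orbits. The only circular orbit is the ISCO, at $b=b_I$.\\
(b) For $b>b_I$ there is one stable and one unstable circular orbit. Bound orbits exist exactly for $E_s<E<\min(1,E_c)$.\\
(c) Escape orbits exist exactly for $b>b_e$ and $1\le E<E_c$.\\
Every other orbit reaches the horizon in its past or future, or is asymptotic to an unstable or marginally stable circular orbit.
\end{result}

The numbers $3.493M$ and $4.016M$ of Ref.\ \cite{Hu} are the values of $b_I$ and $b_e$ at the parameters used there.

\paragraph{Precession.}
Consider a bound orbit with apoapsis $1/u_1$ and periapsis $1/u_2$. As in the classical treatment of the Schwarzschild metric \cite{Chandra}, we factor out the turning points. In terms of the second divided difference of $W$,
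\begin{gather}
\frac{P}{b^2}=(u-u_1)(u_2-u)K(u),\qquad K(u)=1-\eta\,W[u_1,u_2,u],\nonumber\\
\eta=\frac{E^2}{b^2}=\frac{u_2^2-u_1^2}{W(u_2)-W(u_1)} .
\label{K}
\end{gather}
Here $K>0$ on $[u_1,u_2]$. Since $(du/d\phi)^2=BP/b^2$, the angle swept between successive periapses is
\begin{equation}
\Phi=2\int_0^\pi\frac{d\chi}{\sqrt{BK}},\qquad u=u_1\cos^2\frac\chi2+u_2\sin^2\frac\chi2 .
\label{Phi}
\end{equation}
By the Hermite--Genocchi formula \cite{deBoor}, $W[u_1,u_2,u]$ is half the average of $W''(t_1u_1+t_2u_2+t_3u)$ over the simplex $t_i\ge0$, $t_1+t_2+t_3=1$. For $\beta\le60$, Eq.\ (\ref{signs}) therefore gives $K<1$. As $B<1$ too, we obtain $\Phi>2\pi$.

For $\beta\le7$, the divided difference also increases with each of its three arguments. In this case a pair $0<u_1<u_2<u_+$ belongs to a bound orbit exactly when $K(u_2)>0$. To see sufficiency, note that $K$ is then positive on $[0,u_2]$. Define $b^{-2}=\eta W(u_1)-u_1^2$. Evaluating Eq.\ (\ref{K}) at $u=0$ gives $b^{-2}=\eta+u_1u_2K(0)>0$, as required.

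Differentiating $\eta$, we find
\begin{equation}
\frac{\partial\eta}{\partial u_i}=\frac{(u_2-u_1)\,K(u_i)}{W(u_2)-W(u_1)}>0\qquad(i=1,2).
\end{equation}
So lowering $u_1$ or $u_2$ increases $K(u_2)$, and the orbit remains bound. It also increases both $K$ and $B$ at each fixed $\chi\in(0,\pi)$. By Eq.\ (\ref{Phi}), $\Phi$ decreases.

\begin{result}
If $\beta\le60M^2$, every bound orbit precesses forward, that is, $\Phi>2\pi$. If $\beta\le7M^2$, the advance $\Phi-2\pi$ is a strictly decreasing function of the periapsis radius and of the apoapsis radius.
\end{result}

Some restriction on $\beta$ is necessary. For a nearly circular orbit $K\to-T/W'=[2w_1(k-6y)-X]/(2w)$. Fix $\alpha$ and $z=2$, and let $\beta\to\infty$. Then $u$, $w_0$ and $X$ tend to zero while $w_1<1/2$ stays constant. Hence $BK\to3$, and the precession becomes retrograde.

The two bound orbits of Ref.\ \cite{Hu} have turning points $(6.93M,18.80M)$ and $(16.12M,31.37M)$. Result 4 confirms that the second precesses less per radial period. It also shows that both precess forward, so the direction does not change. A likely source of the reported change is that a plotted rosette shows $\Phi$ only modulo $2\pi$. An advance between $\pi$ and $2\pi$ then looks like a regression.

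\section{Conclusion}

We have studied the exterior time-like geodesics of the modified Hayward black hole analytically. The modification always increases the angular momentum of the ISCO. It increases the radius exactly when $\alpha>\beta/(\beta+\kappa M^2)$, and it decreases the radius below this threshold. The criterion holds up to the optimal bound $\beta_*M^2$, which is more than thirty times the largest physical value of $\beta$. This settles the conjecture of Ref.\ \cite{Hu} on its whole physical range. For $\beta\le7M^2$ the marginally stable orbit is unique and the list of orbit types is complete. All bound orbits in this range precess forward, by an amount that decreases with both apsidal radii.

We do not claim that the constants $7$ and $60$ are optimal, and we have not described the full orbit structure above $\beta_*M^2$, where a second band of stable orbits can appear. Horizonless configurations and the region inside the horizon were not considered.

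\end{document}
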